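\documentclass{amsart}
\usepackage{amssymb, mathtools, fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\prceil}{\rceil^{\mathfrak p}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\numberwithin{equation}{section}

\begin{document}

\title{Murmurations of Dirichlet characters: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Oliver and Pozdnyakov determined the murmuration densities of a family of complex Dirichlet characters and, under the Generalized Riemann hypothesis, of a family of real ones.
We give short proofs of both results.
For the real family, we apply Poisson summation to every term of the squarefree sieve, without truncating it, and add up the errors using cancellation in the M\"obius function.
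A few further lines show that the primes may be averaged over an interval of length $X^\delta$ for any $\delta\in(\frac12,1)$, where $\delta>\frac34$ was needed before.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
A \textsl{murmuration} is an oscillation in the average of the $p$th coefficient over a family of $L$-functions, seen when $p$ is comparable to the conductor.
The first examples were found experimentally, for elliptic curves, in \cite{HLOP}.
Zubrilina proved that holomorphic newforms have murmurations \cite{Z25}, and Sarnak formulated a general notion of murmuration density and related it to low-lying zeros \cite{S23}.
Lee, Oliver and Pozdnyakov then computed the densities of two families of Dirichlet characters \cite{LOP}.
We reprove their two theorems, keeping their notation and numbering.

The first family consists of the primitive characters of prime conductor.
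Write $\mathcal D_+(N)$ and $\mathcal D_-(N)$ for the sets of even and odd primitive characters mod $N$, write $\tau(\chi)$ for the Gauss sum, and write $\lceil x\prceil$ for the least prime $\geq x$. Put
\begin{align*}
P_\pm(y,X,c)&=\frac{\log X}{X}\sum_{\substack{N\in[X,cX]\\N\text{ prime}}}\ \sum_{\chi\in\mathcal D_\pm(N)}\frac{\chi(\lceil yX\prceil)}{\tau(\chi)},\\
\widetilde P_\pm(y,X,\delta)&=\frac{\log X}{X^\delta}\sum_{\substack{N\in[X,X+X^\delta]\\N\text{ prime}}}\ \sum_{\chi\in\mathcal D_\pm(N)}\frac{\chi(\lceil yX\prceil)}{\tau(\chi)},
\end{align*}
and let $w_+(u)=\cos(2\pi u)$ and $w_-(u)=-i\sin(2\pi u)$.

\begin{theorem}[{\cite[Theorem 1.1]{LOP}}]\label{thm.complex}
For all $y>0$ and $c>1$,
\begin{equation}\label{eq.long}
\lim_{X\to\infty}P_\pm(y,X,c)=\int_1^c w_\pm(y/x)\,dx.
\end{equation}
Under the Riemann hypothesis (RH), for all $y>0$ and $\delta\in(\frac12,1)$,
\begin{equation}\label{eq.short}
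\lim_{X\to\infty}\widetilde P_\pm(y,X,\delta)=w_\pm(y).
\end{equation}
\end{theorem}

This theorem rests on orthogonality and the prime number theorem, and our proof is a condensed form of the original one.

\medskip

The second family is the difficult one.
It consists of the real characters $\chi_{8d}=\leg{8d}{\cdot}$, where $d$ runs over the set $\mathcal G$ of odd squarefree integers of either sign.
Given a smooth, compactly supported function $\Phi$ on $\mathbb R$, put
\[
M_\Phi(y,X,\delta)=\frac{\log X}{X^{1+\delta}}\sum_{\substack{p\in[yX,yX+X^\delta]\\p\text{ prime}}}\ \sum_{d\in\mathcal G}\Phi\left(\frac dX\right)\chi_{8d}(p)\sqrt p,
\qquad
\widetilde\Phi(\xi)=\int_{-\infty}^\infty\bigl(\cos(2\pi\xi x)+\sin(2\pi\xi x)\bigr)\Phi(x)\,dx.
\]

\begin{theorem}[{\cite[Theorem 1.2]{LOP}}]\label{thm.real}
Assume the Generalized Riemann hypothesis (GRH).
For every such $\Phi$, every $y>0$ and every $\delta\in(\frac34,1)$,
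\begin{equation}\label{eq.real}
\lim_{X\to\infty}M_\Phi(y,X,\delta)=M_\Phi(y)\coloneqq\frac12\sum_{\substack{a\geq1\\a\text{ odd}}}\frac{\mu(a)}{a^2}\sum_{m=1}^\infty(-1)^m\widetilde\Phi\left(\frac{m^2}{2a^2y}\right).
\end{equation}
\end{theorem}

As in \cite{LOP}, we start from the sieve $\mu^2(d)=\sum_{a^2\mid d}\mu(a)$ and Soundararajan's form of Poisson summation \cite[Lemma 2.6]{S00}.
The square frequencies give the main term, and the others give an error of about $X^{1/2-\delta}$ for each $a$.
There are about $X^{1/2}$ values of $a$, which is too many to add these errors in absolute value.
The proof in \cite{LOP} therefore cuts the sieve near $a=X^{1/4}$ and treats the tail by a separate argument.
It goes on to use Abel summation over primes in both ranges, to separate small frequencies from large ones, to remove the square frequencies divisible by $p$, and to apply Poisson summation a second time to make the main term converge.
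The recent extensions by Gao--Zhao \cite{GZ} and Dong--Gao \cite{DG} follow the same plan, quoting a lemma for the last step.

Our observation is that the sieve need not be cut.
The error is a slowly varying function of $a$, and it comes with the sign $\mu(a)$.
By Littlewood's bound for $\sum\mu(a)$, which holds under the hypothesis already made, the $X^{1/2}$ errors add up to only $X^{1/4+\epsilon}$ times the bound for one of them.
This is exactly the range $\delta>\frac34$.
All frequencies are then handled by a single estimate (Lemma~\ref{lem.R}), and the main term converges because its inner sum alternates.
The proof has no parameter to optimize, and Littlewood's bound is its only input not used in \cite{LOP}.

The alternation also gives the limits of $M_\Phi(y)$ at both ends, which reflect the transition in the $1$-level density of a symplectic family.
In \cite{LOP} these are obtained from Mellin inversion and the second Poisson summation.

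\begin{corollary}[{\cite[Corollary 1.3]{LOP}}]\label{c.1ld}
The function $M_\Phi(y)$ tends to $0$ as $y\to0^+$, and to $-\frac2{\pi^2}\widetilde\Phi(0)$ as $y\to\infty$.
\end{corollary}

On the basis of computations with $\delta=\frac23$, it is suggested in \cite{LOP} that the condition $\delta>\frac34$ can be relaxed.
Our argument confirms this with little extra work; we know of no earlier proof.

\begin{theorem}\label{thm.half}
Under GRH, equation~\eqref{eq.real} holds for every $\delta\in(\frac12,1)$.
\end{theorem}

Several other works are close to this one.
As reported in \cite{LOP}, Rubinstein and Sarnak were the first to compute a density for real characters, in a different formulation, and to note the transition \cite{S23}.
Poisson summation is applied in the same transition range in \cite{CFS} and \cite{FPS}.
Using RH to gain cancellation from $\mu(a)$ in the squarefree sieve is an old idea, going back to Axer \cite{A11} (see also \cite{MV81}).
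Over function fields, where the M\"obius sums are known exactly, Lal\'in, Lee, Oliver and Pozdnyakov likewise work with the whole sieve, following Rudnick \cite[Section 2]{LLOP}.
Finally, Cowan \cite[Theorem 1.3]{C24} deduces a related GRH result, for cumulative sums over prime powers, from \v Cech's theorem on ratios of $L$-functions.
None of these results is used below.

\medskip

Section~\ref{s:background} states the textbook facts we need and proves the preliminary lemmas.
Theorems~\ref{thm.complex} and~\ref{thm.real} are proved in Sections~\ref{s:complex} and~\ref{s:real}, Corollary~\ref{c.1ld} in Section~\ref{s:1ld}, and Theorem~\ref{thm.half} in Section~\ref{s:half}.

\section{Background}\label{s:background}
We write $e(x)=e^{2\pi ix}$, and $\mathbf 1[\,\cdot\,]$ for the indicator of a condition.
The letter $p$ denotes a prime, and $X$ is always sufficiently large.
Implied constants may depend on $y$, $\delta$, an arbitrarily small $\epsilon>0$, and the fixed test functions $\Phi$ and $f$.

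\subsection{Averages over primes}
Under GRH, for any character $\chi$ mod $q$ and any $x\geq2$,
\begin{equation}\label{eq.primes}
\sum_{p\leq x}\chi(p)=\mathbf 1[\chi\text{ principal}]\operatorname{li}(x)+O\bigl(x^{1/2}\log(qx)\bigr),
\end{equation}
with an absolute constant; for $q=1$ only RH is needed \cite[Theorems 13.1 and 13.7]{MV07}.
Given $y>0$ and $\delta\in(\frac12,1)$, put
\[
I=[yX,yX+X^\delta],\qquad \langle c_p\rangle=\frac{\log X}{X^\delta}\sum_{p\in I}c_p .
\]
The case $q=1$ of \eqref{eq.primes} gives $\langle1\rangle\to1$.
Since $p/X\to y$ uniformly for $p\in I$, it follows under RH that
\begin{equation}\label{eq.average}
\lim_{X\to\infty}\bigl\langle F(p/X)\bigr\rangle=F(y)\quad\text{for every continuous }F\colon\mathbb R_{>0}\to\mathbb C.
\end{equation}

\subsection{A lemma for Theorem~\ref{thm.complex}}
\begin{lemma}\label{lem.orth}
If $N$ is an odd prime and $N\nmid n$, then $\sum_{\chi\in\mathcal D_\pm(N)}\chi(n)/\tau(\chi)=w_\pm(n/N)+O(1/N)$.
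\end{lemma}
\begin{proof}
Every non-principal $\chi$ mod $N$ is primitive, so $1/\tau(\chi)=\overline{\tau(\chi)}/N$.
The principal character has Gauss sum $-1$.
Hence, up to $O(1/N)$, the sum equals
\[
\frac1N\sum_{b=1}^{N-1}e\left(-\frac bN\right)\sum_{\chi(-1)=\pm1}\chi(n)\overline\chi(b)
=\frac{N-1}{N}\cdot\frac{e(-n/N)\pm e(n/N)}2=\frac{N-1}N\,w_\pm\left(\frac nN\right),
\]
by orthogonality.
\end{proof}

\subsection{Lemmas for Theorem~\ref{thm.real}}
Littlewood proved that RH implies $\sum_{n\leq x}\mu(n)\ll x^{1/2+\epsilon}$ \cite[Theorem 14.25(C)]{T86}.
Consequently,
\begin{equation}\label{eq.mobius}
S(x)\coloneqq\sum_{\substack{a\leq x\\a\text{ odd}}}\mu(a)=\sum_{j\geq0}\ \sum_{n\leq x/2^j}\mu(n)\ll x^{1/2+\epsilon}.
\end{equation}

Let $\widehat\Phi(\xi)=\int\Phi(x)e(-\xi x)\,dx$.
The function $\widetilde\Phi$ is a linear combination of $\widehat\Phi(\xi)$ and $\widehat\Phi(-\xi)$, so it is Schwartz.
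The next lemma is the case of prime modulus in \cite[Lemma 2.6]{S00}; we prove it directly.

\begin{lemma}\label{lem.poisson}
For every odd prime $p$ and every $T>0$,
\[
\sum_{n\text{ odd}}\leg{2n}p\Phi\left(\frac nT\right)=\frac T{2\sqrt p}\sum_{k\neq0}(-1)^k\leg kp\widetilde\Phi\left(\frac{kT}{2p}\right).
\]
\end{lemma}
\begin{proof}
The odd integers form the classes $n\equiv p+2b\pmod{2p}$ with $b$ mod $p$, and $\leg{2n}p=\leg bp$ on such a class.
By Poisson summation on each class, the left side equals
\[
\frac T{2p}\sum_{k\in\mathbb Z}(-1)^k\,\widehat\Phi\left(\frac{kT}{2p}\right)\sum_{b\bmod p}\leg bp e\left(\frac{bk}p\right).
\]
By Gauss's evaluation \cite[Chapter 9]{MV07}, the inner sum is $\varepsilon_p\leg kp\sqrt p$, where $\varepsilon_p=1$ if $\leg kp$ is an even function of $k$ and $\varepsilon_p=i$ if it is odd.
In the first case only the even part of $\widehat\Phi$ contributes, and this is the even part of $\widetilde\Phi$.
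In the second case only the odd part of $i\widehat\Phi$ contributes, and this is the odd part of $\widetilde\Phi$.
\end{proof}

\begin{lemma}\label{lem.theta}
For a Schwartz function $f$, the sum $\Theta_f(\lambda)=\sum_{m\geq1}(-1)^mf(m^2/\lambda)$ is continuous in $\lambda>0$, and
\[
|\Theta_f(\lambda)|\leq\int_{1/\lambda}^\infty|f'(\xi)|\,d\xi\ll1.
\]
\end{lemma}
\begin{proof}
The series converges locally uniformly.
The terms $m=2j-1$ and $m=2j$ add up to the integral of $f'$ over $[(2j-1)^2/\lambda,(2j)^2/\lambda]$, and these intervals are disjoint.
\end{proof}

\section{Proof of Theorem~\ref{thm.complex}}\label{s:complex}
Let $n=\lceil yX\prceil$, so that $n=yX+o(X)$ by the prime number theorem.
By Lemma~\ref{lem.orth}, the inner sum in $P_\pm$ and $\widetilde P_\pm$ is $w_\pm(yX/N)+o(1)$, uniformly over the primes $N\geq X$ other than $n$.
The single term $N=n$ vanishes and does not affect the limits.
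Equation~\eqref{eq.short} is now \eqref{eq.average} for the interval $[X,X+X^\delta]$ and the function $F(x)=w_\pm(y/x)$.

For \eqref{eq.long}, the prime number theorem gives
\[
\frac{\log X}X\sum_{\substack{N\in[X,cX]\\N\text{ prime}}}F\left(\frac NX\right)\longrightarrow\int_1^cF(x)\,dx
\]
when $F$ is the indicator of an interval.
By uniform approximation the same holds for continuous $F$, and we again take $F(x)=w_\pm(y/x)$.\qed

\section{Proof of Theorem~\ref{thm.real}}\label{s:real}
Let $\Phi$ be supported in $[-\beta,\beta]$ with $\beta>0$, and put $A=\sqrt{\beta X}$.
If $d$ is odd, $\Phi(d/X)\neq0$ and $d=a^2n$ with $a\geq1$, then $a\leq A<p$ for all $p\in I$, and so $\chi_{8d}(p)=\leg{2n}p$.
Inserting $\mu^2(|d|)=\sum_{a^2\mid d}\mu(a)$ and applying Lemma~\ref{lem.poisson} with $T=X/a^2$, we obtain
\[
M_\Phi(y,X,\delta)=\frac12\sum_{\substack{a\leq A\\a\text{ odd}}}\frac{\mu(a)}{a^2}\left\langle\sum_{k\neq0}(-1)^k\leg kp\widetilde\Phi\left(\frac{kX}{2a^2p}\right)\right\rangle.
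\]
We compare $\leg kp$ with its mean value over the primes, which is $\mathbf 1[k\text{ is a square}]$.
For a Schwartz function $f$ and a real number $t\geq1$, define
\[
r_k(p)=(-1)^k\left(\leg kp-\mathbf 1[k\text{ is a square}]\right),\qquad
R_f(t)=\frac1{t^2}\left\langle\sum_{k\neq0}r_k(p)f\left(\frac{kX}{2t^2p}\right)\right\rangle.
\]
Since $(-1)^{m^2}=(-1)^m$, we have the exact formula
\begin{equation}\label{eq.exact}
M_\Phi(y,X,\delta)=\Biggl\langle\frac12\sum_{\substack{a\leq A\\a\text{ odd}}}\frac{\mu(a)}{a^2}\,\Theta_{\widetilde\Phi}\left(\frac{2a^2p}X\right)\Biggr\rangle+\frac12\sum_{\substack{a\leq A\\a\text{ odd}}}\mu(a)R_{\widetilde\Phi}(a).
\end{equation}

\subsection{Analysis of the main term}\label{s:main}
By Lemma~\ref{lem.theta}, the series
\begin{equation}\label{eq.series}
M_\Phi(z)=\frac12\sum_{\substack{a\geq1\\a\text{ odd}}}\frac{\mu(a)}{a^2}\,\Theta_{\widetilde\Phi}(2a^2z)
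\end{equation}
has continuous terms of size $O(a^{-2})$, uniformly in $z>0$.
Hence $M_\Phi$ is continuous, and the first term in \eqref{eq.exact} is $\langle M_\Phi(p/X)\rangle+O(1/A)$.
By \eqref{eq.average}, this tends to $M_\Phi(y)$.

\subsection{Analysis of the remainder}
\begin{lemma}\label{lem.R}
Under GRH, for every Schwartz function $f$ we have $R_f(t)\ll X^{1/2-\delta}\log^2X$, uniformly for $1\leq t\leq X$.
\end{lemma}
\begin{proof}
By quadratic reciprocity, $\leg{4k}{\cdot}$ is a character mod $4|k|$, and it is principal exactly when $k$ is a square.
Apply \eqref{eq.primes} to it, and subtract the case $q=1$ if $k$ is a square.
This gives, for every $k\neq0$ and every interval $J\subseteq I$,
\begin{equation}\label{eq.r}
\sum_{p\in J}r_k(p)\ll X^{1/2}\log(|k|X).
\end{equation}
Now write $f(u)=-\int_u^\infty f'(\xi)\,d\xi$.
As $p\leq(y+1)X$, the positive $k$ contribute to $R_f(t)$ the amount
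\[
-\frac1{t^2}\int_0^\infty f'(\xi)\sum_{1\leq k\leq2(y+1)t^2\xi}\left\langle r_k(p)\,\mathbf 1\left[p\geq\frac{kX}{2t^2\xi}\right]\right\rangle d\xi
\ll X^{1/2-\delta}\log^2X\int_0^\infty|f'(\xi)|\,\xi\log(2+\xi)\,d\xi,
\]
by \eqref{eq.r}. The last integral is finite.
The negative $k$ are treated in the same way, with $f(-x)$ in place of $f(x)$.
\end{proof}

Termwise differentiation, justified by rapid decay, gives
\begin{equation}\label{eq.deriv}
tR_{\widetilde\Phi}'(t)=-2R_g(t),\qquad\text{where}\quad g(x)=\widetilde\Phi(x)+x\widetilde\Phi'(x).
\end{equation}
The function $g$ is also Schwartz. Partial summation, \eqref{eq.mobius} and Lemma~\ref{lem.R} therefore give
\begin{equation}\label{eq.partial}
\sum_{\substack{a\leq A\\a\text{ odd}}}\mu(a)R_{\widetilde\Phi}(a)=S(A)R_{\widetilde\Phi}(A)+2\int_1^AS(t)R_g(t)\,\frac{dt}t
\ll A^{1/2+\epsilon}X^{1/2-\delta}\log^2X\ll X^{3/4-\delta+\epsilon}.
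\end{equation}
For $\delta>\frac34$ and small $\epsilon$, this tends to $0$. Theorem~\ref{thm.real} follows.\qed

\section{$1$-level density}\label{s:1ld}
\begin{proof}[Proof of Corollary~\ref{c.1ld}]
Since \eqref{eq.series} converges uniformly, we may take both limits term by term.
Lemma~\ref{lem.theta} shows that $\Theta_{\widetilde\Phi}(\lambda)\to0$ as $\lambda\to0^+$, which gives the first limit.
For the second, put $H(x)=\widetilde\Phi(x^2)$ and $h=\lambda^{-1/2}$. Then
\[
\bigl|2\Theta_{\widetilde\Phi}(\lambda)+\widetilde\Phi(0)\bigr|=\Bigl|\sum_{j\geq1}\bigl(H((2j-2)h)-2H((2j-1)h)+H(2jh)\bigr)\Bigr|\leq h\int_0^\infty|H''(x)|\,dx,
\]
a known estimate (cf.\ \cite[Lemma 2.5]{DG}).
Thus $\Theta_{\widetilde\Phi}(\lambda)\to-\frac12\widetilde\Phi(0)$ as $\lambda\to\infty$.
It remains to note that $\sum_{a\text{ odd}}\mu(a)a^{-2}=8/\pi^2$.
\end{proof}

\section{A supplementary result}\label{s:half}
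The assumption $\delta>\frac34$ was used only in the last line of Section~\ref{s:real}.
To weaken it, we add a bound for $R_f(t)$ that improves as $t$ grows.
This uses one more standard consequence of GRH, the Lindel\"of bound
\[
L(\tfrac12+iv,\psi)\ll\bigl(q(1+|v|)\bigr)^\epsilon
\]
for primitive characters $\psi$ mod $q$ and real $v$ \cite[Corollary 5.20]{IK}.

\begin{lemma}\label{lem.R2}
Under GRH, for every Schwartz function $f$ we have $R_f(t)\ll X^\epsilon/t$, uniformly for $t\geq1$.
\end{lemma}
\begin{proof}
Fix $p\in I$, and put $\psi=\leg{\cdot}p$ and $U=2t^2p/X\ll t^2$.
The Mellin transform $f^*(s)=\int_0^\infty f(x)x^{s-1}dx$ is holomorphic and rapidly decreasing in the strip $\frac12\leq\operatorname{Re}s\leq2$, where $L(s,\psi)$ is holomorphic and of polynomial growth.
Mellin inversion and a shift to the critical line give
\[
\sum_{k\geq1}(-1)^k\psi(k)f\left(\frac kU\right)=\frac1{2\pi i}\int_{\operatorname{Re}s=1/2}\bigl(2^{1-s}\psi(2)-1\bigr)L(s,\psi)f^*(s)U^s\,ds\ll tX^\epsilon.
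\]
The same bound holds for the sum over negative $k$.
The squares subtracted in $r_k(p)$ contribute $\Theta_f(U)\ll1$.
Now average over $p$ and divide by $t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.half}]
Taking the geometric mean of the bounds in Lemmas~\ref{lem.R} and~\ref{lem.R2}, we get
\[
R_f(t)\ll X^{1/4-\delta/2+\epsilon}\,t^{-1/2}\qquad(1\leq t\leq X).
\]
With \eqref{eq.mobius}, the identity in \eqref{eq.partial} now yields
\[
\sum_{\substack{a\leq A\\a\text{ odd}}}\mu(a)R_{\widetilde\Phi}(a)\ll X^{1/4-\delta/2+\epsilon}\left(A^\epsilon+\int_1^At^{\epsilon-1}\,dt\right)\ll X^{1/4-\delta/2+2\epsilon}.
\]
For $\delta>\frac12$ and small $\epsilon$, this tends to $0$.
Equation~\eqref{eq.exact} and Section~\ref{s:main} apply unchanged.
\end{proof}

\end{document}
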